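\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\bn}{\overline\nabla}
\newcommand{\hm}{h_*}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[The Shi-Tam inequality and parallel spinors]{The Shi-Tam inequality for manifolds with a parallel spinor field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_0$ be a compact Riemannian spin manifold with a parallel spinor field, for instance a domain in a Calabi-Yau, hyperk\"ahler, $G_2$ or $\mathrm{Spin}(7)$ manifold. Assume that the shape operator $A_0$ of its boundary $\Sigma$ satisfies $H_0=\tr A_0>0$ and $|A_0|\le\frac45H_0$. We prove that every compact spin manifold $M$ with non-negative scalar curvature, the same boundary, and mean curvature $H>0$ satisfies
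$$\int_\Sigma H\,d\Sigma\le\int_\Sigma H_0\,d\Sigma,$$
with equality only if $M$ is isometric to $M_0$. This is the Shi-Tam inequality with a reference of special holonomy in place of Euclidean space. For such references Hijazi and Montiel had obtained the weaker bound $\int_\Sigma H_0^2/H$. The boundary need not be convex, $M_0$ need not lie in a complete Ricci-flat manifold, and the Positive Mass Theorem is not used. As a consequence, a manifold $M_0$ in this class is determined, within the class, by the metric and the spin structure of its boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed Riemannian spin manifold of dimension $n\ge2$, with scalar curvature $R$. A {\em fill-in} of $\Sigma$ is a compact connected Riemannian spin manifold whose boundary is identified with $\Sigma$ by an isometry preserving the spin structures. We write $A$ for the shape operator of the boundary and $H=\tr A$ for its mean curvature, so that $H=n$ for the unit ball.

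Shi and Tam \cite{ST} proved that, if $\Sigma$ is a strictly convex hypersurface of $\R^{n+1}$ with mean curvature $H_0$, then every fill-in with non-negative scalar curvature and $H>0$ satisfies
\begin{equation}\label{ST}
\int_\Sigma H\,d\Sigma\le\int_\Sigma H_0\,d\Sigma .
\end{equation}
For $n=2$ this is the positivity of the Brown-York mass. Eichmair, Miao and Wang \cite{EMW} allowed star-shaped hypersurfaces with $H_0>0$ and $R>0$. Both proofs deform the Euclidean exterior of $\Sigma$ and apply the Positive Mass Theorem.

Hijazi and Montiel found that a weaker inequality holds for every reference with a parallel spinor. Let $D$ be the Dirac operator of $\Sigma$. For a bounded measurable function $h$ with positive essential infimum, let $\lambda_1(h)$ be the least $\lambda\ge0$ for which $D\psi=\lambda h\psi$ has a non-zero solution. When $h$ is smooth, this is the first non-negative Dirac eigenvalue of the conformal metric $h^2\langle\;,\;\rangle$. We call $h$ {\em admissible} if $\lambda_1(h)\ge\frac12$. In our normalization of $H$, their result is the following.

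\begin{theorem}[\cite{HM}]\label{HM}
If $M$ is a fill-in of $\Sigma$ with non-negative scalar curvature and $H>0$, then $H$ is admissible. The solutions of $D\psi=\frac12H\psi$ are the restrictions of the parallel spinor fields of $M$, and if there is a non-zero one, $\Sigma$ is connected. Moreover, if $\Sigma$ has an isometric immersion with mean curvature $H_0$, compatible with the spin structures, into an $(n+1)$-manifold with a non-zero parallel spinor field, then
\begin{equation}\label{weak}
\int_\Sigma H\,d\Sigma\le\int_\Sigma\frac{H_0^2}{H}\,d\Sigma .
\end{equation}
\end{theorem}

By the Schwarz inequality, (\ref{ST}) implies (\ref{weak}). It is therefore natural to ask whether (\ref{ST}) itself holds for references with a parallel spinor. The method of \cite{ST} does not answer this, since such a reference may have no exterior at all (see Remark \ref{examples}).

From now on, a {\em reference} is a fill-in $M_0$ of $\Sigma$ which carries a non-zero parallel spinor field and has mean curvature $H_0>0$. We denote by $A_0$ its shape operator and by $\kappa_0$ the largest eigenvalue of $A_0$. Since $M_0$ is Ricci-flat, the Gauss equation reads $R=H_0^2-|A_0|^2$. Our main result is:

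\begin{theorem}\label{main}
Let $M_0$ be a reference such that
\begin{equation}\label{cond}
R>0\qquad\text{and}\qquad 2\kappa_0<H_0+\sqrt{\frac{n}{n-1}R}\quad\text{on }\Sigma .
\end{equation}
This is the case, in every dimension, if $|A_0|\le\frac45H_0$. Then Inequality (\ref{ST}) holds for every fill-in $M$ with non-negative scalar curvature and $H>0$. Equality holds if and only if the identity of $\Sigma$ extends to an isometry from $M$ onto $M_0$.
\end{theorem}

The inequality depends on $M$ only through Theorem \ref{HM}. Indeed, we shall prove a statement about the spectrum of $\Sigma$.

\begin{theorem}\label{spectral}
If a reference satisfies (\ref{cond}), then $H_0$ is the unique maximizer of $\int_\Sigma h\,d\Sigma$ among all admissible functions $h$.
\end{theorem}

Condition (\ref{cond}) can be traded for a lower bound on $H$. That bound is automatic wherever $2\kappa_0\le H_0$, whatever the sign of $R$.

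\begin{theorem}\label{local}
For an arbitrary reference $M_0$, the conclusions of Theorem \ref{main} hold for every fill-in with non-negative scalar curvature and $H>\max\{0,2\kappa_0-H_0\}$.
\end{theorem}

We deduce a rigidity theorem of Cohn-Vossen type for special holonomy (Corollary \ref{CV}). We also show that Theorem \ref{main} passes to certain subdomains of $M_0$ (Corollary \ref{foliation}). In that form it contains the inequalities of \cite{ST} and \cite{EMW} for spin fill-ins with connected boundary.

Positive scalar curvature of $\Sigma$ means $|A_0|<H_0$. We have not been able to decide whether this alone suffices in Theorem \ref{main}, even for convex boundaries. Condition (\ref{cond}) leaves out exactly those among them which have a point where one principal curvature strongly dominates the others.

Several recent works are related to ours. Raulot \cite{Ra} combined the Shi-Tam extension with the first Dirac eigenvalue. Chow \cite{Ch1} proved the Liu-Yau and Wang-Yau inequalities for spin manifolds of all dimensions, with flat references and an attached exterior. Mondal and Yau \cite{MY} discuss Schoen's problem of proving (\ref{ST}) without an asymptotically flat end, including the approach proposed in \cite{Mo}, and solve it for perturbations of convex Euclidean domains. B\"ar \cite{Ba}, Frenck, Hanke and Hirsch \cite{FHH} and Chow \cite{Ch2} bound $\int_\Sigma H$ for general boundary metrics, without comparison to a reference.

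The proof has two independent parts. In Sections \ref{s3} to \ref{s5} we prove (\ref{ST}) for admissible functions larger than $2\kappa_0-H_0$. For this we construct a test spinor whose component along the parallel spinor is identically one, and we control its other components by a Reilly formula for vector fields on $M_0$. In Section \ref{s6} we show that any admissible function can be replaced, without decreasing its integral, by one that is at least $\sqrt{nR/(n-1)}$.

\section{Preliminaries on spin manifolds with boundary}

We recall some standard facts, all of which may be found in \cite{HM,HMZ}. The symbol $\langle\;,\;\rangle$ always denotes the {\em real part} of the Hermitian product of spinors, and we omit the Riemannian measures from the integrals.

Let $M$ be a fill-in of $\Sigma$, with Levi-Civita connection $\bn$, Clifford multiplication $\gamma$, Dirac operator $\cD$ and inward unit normal $N$, so that $\bn_XN=-AX$. The restriction to $\Sigma$ of the spinor bundle is a Dirac bundle for
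$$X\cdot\psi=\gamma(X)\gamma(N)\psi,\qquad \nabla_X\psi=\bn_X\psi-\tfrac12AX\cdot\psi .$$
Up to isomorphism it depends only on the metric and the spin structure of $\Sigma$, so we use one such bundle for all fill-ins. Its Dirac operator $D$ anticommutes with $\gamma(N)$ and satisfies $D^2=\nabla^*\nabla+\frac14R$.

We write $W^s$ for the $L^2$-Sobolev spaces on $\Sigma$, with norms $\|\cdot\|_s$. The symmetric form $\int_\Sigma\langle D\psi,\chi\rangle$ extends continuously to $W^{1/2}$. If $M$ is scalar-flat and $\eta$ is a harmonic spinor of Sobolev class $H^1(M)$, the spinorial Reilly formula is
\begin{equation}\label{reilly}
\int_\Sigma\langle D\eta,\eta\rangle=\int_M|\bn\eta|^2+\frac12\int_\Sigma H|\eta|^2 .
\end{equation}
We also need the projections $P_\pm=\frac12(1\pm i\gamma(N))$. By \cite{HM}, for each smooth $\psi$ on $\Sigma$ there are smooth harmonic spinors $\eta_\pm$ on $M$ with $P_\pm\eta_\pm=P_\pm\psi$. Then
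\begin{equation}\label{split}
\psi=\tfrac12(\eta_++\eta_-)+\gamma(N)\,\tfrac i2(\eta_+-\eta_-)\qquad\text{on }\Sigma .
\end{equation}

Fix now a reference $M_0$ and a parallel spinor field $\varphi$ of length one on it. Until the end of Section \ref{s5}, $\gamma$, $N$ and $\bn$ refer to $M_0$. Along $\Sigma$ we have
\begin{equation}\label{killing}
\nabla_X\varphi=-\tfrac12A_0X\cdot\varphi,\qquad D\varphi=\tfrac12H_0\varphi .
\end{equation}
If $e_1,\dots,e_n$ is an orthonormal frame of $T\Sigma$, the spinors $\varphi,e_1\cdot\varphi,\dots,e_n\cdot\varphi$ are orthonormal. To a spinor field $\psi$ on $\Sigma$ we associate the function and the vector field
$$a_\psi=\langle\psi,\varphi\rangle,\qquad X_\psi=\sum_j\langle\psi,e_j\cdot\varphi\rangle e_j .$$
For a real function $u$, with $\Delta=\dv\nabla$, the Clifford relations and (\ref{killing}) give
\begin{equation}\label{grad}
\begin{aligned}
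D(\nabla u\cdot\varphi)&=-(\Delta u)\varphi-\nabla u\cdot D\varphi-2\nabla_{\nabla u}\varphi\\
&=-(\Delta u)\varphi+\big(A_0\nabla u-\tfrac12H_0\nabla u\big)\cdot\varphi .
\end{aligned}
\end{equation}

\section{Boundary values of harmonic spinors}\label{s3}

Let $\cH\subset W^{1/2}$ be the space of traces of harmonic spinors of class $H^1(M_0)$, and put $\cN=\gamma(N)\cH$. Since $H_0>0$, the right-hand side of (\ref{reilly}) is equivalent to the square of the $H^1(M_0)$-norm. Hence $\cH$ and $\cN$ are closed, and for some $c>0$
\begin{equation}\label{coercive}
\int_\Sigma\langle D\eta,\eta\rangle\ge c\|\eta\|_{1/2}^2,\qquad
\int_\Sigma\langle D\zeta,\zeta\rangle\le-c\|\zeta\|_{1/2}^2
\end{equation}
for all $\eta\in\cH$ and $\zeta\in\cN$. Pairing $D(\eta+\zeta)$ with $\eta-\zeta$, we get $\|\eta\|_{1/2}+\|\zeta\|_{1/2}\le C\|\eta+\zeta\|_{1/2}$. So the sum $\cH+\cN$ is direct and closed. It is dense by (\ref{split}), and therefore
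$$W^{1/2}=\cH\oplus\cN .$$

Given a bounded function $h$ with positive essential infimum, set
$$q(\psi,\chi)=\int_\Sigma\Big(\langle D\psi,\chi\rangle-\frac h2\langle\psi,\chi\rangle\Big),\qquad q(\psi)=q(\psi,\psi).$$
The form $-q$ is coercive on $\cN$. Thus, for each $\psi\in W^{1/2}$, the function $\zeta\mapsto q(\psi+\zeta)$ has a unique maximizer $Z\psi\in\cN$. It is characterized by
\begin{equation}\label{orth}
q(\psi+Z\psi,\zeta)=0\qquad\text{for all }\zeta\in\cN,
\end{equation}
and $Z$ is a bounded linear operator. The next lemma is a version of the min-max principle for eigenvalues in a gap \cite{DES}.

\begin{lemma}\label{minmax}
If $h$ is admissible, then $q(\psi+Z\psi)\ge0$ for all $\psi\in W^{1/2}$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $q_t$ and $Z_t$ be defined as above with $th$ in place of $h$. Put $G_t(\eta)=q_t(\eta+Z_t\eta)$ for $\eta\in\cH$. Since $W^{1/2}=\cH\oplus\cN$, it suffices to show that $G_1\ge0$.

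The $G_t$ are bounded quadratic forms on $\cH$ which depend continuously on $t$. By (\ref{coercive}),
$$G_t(\eta)\ge q_t(\eta)\ge c\|\eta\|_{1/2}^2-Ct\|\eta\|_0^2 .$$
Hence $\mu(t)=\inf\{G_t(\eta):\|\eta\|_0=1\}$ is attained and continuous, and $\mu(0)>0$. If $\mu(1)<0$, then $\mu(t)=0$ for some $t\in(0,1)$. Let $\eta$ be a minimizer for this $t$. The non-zero spinor $\xi=\eta+Z_t\eta$ is $q_t$-orthogonal to $\cN$ by (\ref{orth}). It is also $q_t$-orthogonal to $\cH$, because $\eta$ is a null vector of the non-negative form $G_t$. Thus $D\xi=\frac t2h\xi$, contradicting $\lambda_1(h)\ge\frac12$.
\end{proof}

\section{A Reilly inequality in the presence of a parallel spinor}\label{s4}

Pairing with a parallel spinor turns harmonic spinors into tensors, as in \cite{Wa,DWW}. Let $\zeta=\gamma(N)\eta\in\cN$, and define a vector field $V$ on $M_0$ by
$$\langle V,Y\rangle=\langle\eta,\gamma(Y)\varphi\rangle .$$
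Since $\varphi$ is parallel and of length one,
\begin{equation}\label{V}
|\bn V|\le|\bn\eta|,\qquad \dv V=-\langle\cD\eta,\varphi\rangle=0 .
\end{equation}
Along $\Sigma$ we have $a_\zeta=-\langle V,N\rangle$, while $-X_\zeta$ is the tangential part of $V$. In particular $\int_\Sigma a_\zeta=0$.

Conversely, let $w\in H^2(M_0)$ be a real harmonic function. Then $\gamma(\bn w)\varphi$ is a harmonic spinor, and multiplying it by $-\gamma(N)$ shows that
\begin{equation}\label{harm}
N(w)\,\varphi+\nabla w\cdot\varphi\in\cN .
\end{equation}
Solving the Neumann problem, we conclude:
\begin{equation}\label{neumann}
\begin{gathered}
\text{each $b\in W^{1/2}$ with $\textstyle\int_\Sigma b=0$ equals $a_\zeta$}\\
\text{for some $\zeta\in\cN$ with $\|\zeta\|_{1/2}\le C\|b\|_{1/2}$.}
\end{gathered}
\end{equation}

Introduce the symmetric tensor
$$S=\tfrac12(h+H_0)\,\mathrm{Id}-A_0 .$$
By (\ref{killing}) and (\ref{grad}), for all $\chi\in W^{1/2}$ and $u\in W^{3/2}$,
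\begin{align}
q(\varphi,\chi)&=\frac12\int_\Sigma(H_0-h)\,a_\chi,\label{q1}\\
q(\nabla u\cdot\varphi,\chi)&=-\int_\Sigma\big(a_\chi\Delta u+\langle S\nabla u,X_\chi\rangle\big).\label{q2}
\end{align}

\begin{proposition}\label{negative}
Assume that $S\ge\delta\,\mathrm{Id}$ and $\frac12(h+H_0)\ge\delta$ for some $\delta>0$. Let $\xi=\nabla u\cdot\varphi+\zeta$, where $u\in W^{3/2}$, $\zeta\in\cN$ and $a_\zeta=0$. Then
$$q(\xi)\le-\delta\int_\Sigma|\xi|^2 .$$
\end{proposition}

\begin{proof}
The field $V$ associated with $\zeta=\gamma(N)\eta$ is tangent to $\Sigma$. Since $M_0$ is Ricci-flat, integrating the divergence of $\bn_VV-(\dv V)V$ gives
$$\int_{M_0}\big(\tr(\bn V\circ\bn V)-(\dv V)^2\big)=-\int_\Sigma\langle A_0V,V\rangle .$$
This holds for smooth fields tangent to $\Sigma$, and by density for those of class $H^1$. As $\tr(\bn V\circ\bn V)\le|\bn V|^2$, it follows from (\ref{V}) that
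$$\int_{M_0}|\bn\eta|^2\ge-\int_\Sigma\langle A_0X_\zeta,X_\zeta\rangle .$$
Together with (\ref{reilly}), this yields
\begin{align*}
q(\zeta)&=-\int_{M_0}|\bn\eta|^2-\int_\Sigma\frac{h+H_0}2|\zeta|^2\\
&\le-\int_\Sigma\Big(\langle SX_\zeta,X_\zeta\rangle+\frac{h+H_0}2\big(|\zeta|^2-|X_\zeta|^2\big)\Big).
\end{align*}
We compute the other terms of $q(\xi)$ from (\ref{q2}). Since $a_\zeta=0$ and $X_\xi=\nabla u+X_\zeta$, we obtain
$$q(\xi)\le-\int_\Sigma\Big(\langle SX_\xi,X_\xi\rangle+\frac{h+H_0}2\big(|\zeta|^2-|X_\zeta|^2\big)\Big).$$
Finally, $|\zeta|^2-|X_\zeta|^2=|\xi|^2-|X_\xi|^2\ge0$, and the claim follows.
\end{proof}

\section{An integral inequality for admissible functions}\label{s5}

In this section $h$ is admissible and
\begin{equation}\label{lower}
\operatorname*{ess\,inf}_\Sigma\,(h+H_0-2\kappa_0)>0 ,
\end{equation}
so that Proposition \ref{negative} applies. Let $W^s_0$ be the space of real functions in $W^s$ with integral zero. Define
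$$K:W_0^{3/2}\longrightarrow W_0^{1/2},\qquad Ku=a_{Z(\nabla u\cdot\varphi)} .$$

\begin{lemma}\label{iso}
The operator $K$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $u\in W_0^{3/2}$ and $\zeta=Z(\nabla u\cdot\varphi)$. By (\ref{orth}) and (\ref{q2}),
$$-\int_\Sigma Ku\,\Delta u-\int_\Sigma\langle S\nabla u,X_\zeta\rangle=q(\nabla u\cdot\varphi,\zeta)=-q(\zeta)\ge c\|\zeta\|_{1/2}^2 .$$
Hence
\begin{equation}\label{g1}
-\int_\Sigma Ku\,\Delta u\ge\frac c2\|\zeta\|_{1/2}^2-C\|u\|_1^2 .
\end{equation}
Next, given $b\in W_0^{1/2}$, choose $\zeta'\in\cN$ with $a_{\zeta'}=b$ as in (\ref{neumann}). The identity $q(\nabla u\cdot\varphi,\zeta')=-q(\zeta,\zeta')$ and (\ref{q2}) give
$$\Big|\int_\Sigma b\,\Delta u\Big|\le C\big(\|\zeta\|_{1/2}+\|u\|_1\big)\|b\|_{1/2}.$$
So $\|u\|_{3/2}\le C(\|\zeta\|_{1/2}+\|u\|_1)$. Inserting this in (\ref{g1}), we obtain the G\aa rding inequality
$$-\int_\Sigma Ku\,\Delta u\ge c'\|u\|_{3/2}^2-C\|u\|_1^2 .$$
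Therefore $\Delta K$ is Fredholm of index zero from $W_0^{3/2}$ to its dual. Since $\Sigma$ is connected, $\Delta$ maps $W_0^{1/2}$ isomorphically onto that dual. So $K$ is Fredholm of index zero as well.

Suppose that $Ku=0$. The spinor $\xi=\nabla u\cdot\varphi+\zeta$ satisfies $q(\xi)\ge0$ by Lemma \ref{minmax}, so $\xi=0$ by Proposition \ref{negative}. Thus $\nabla u\cdot\varphi\in\cN$. Let $w\in H^2(M_0)$ be the harmonic extension of $u$, and put $b=N(w)$. By (\ref{harm}), $b\varphi\in\cN$. But
$$\int_\Sigma\langle D(b\varphi),b\varphi\rangle=\frac12\int_\Sigma H_0b^2\ge0,$$
so $b=0$ by (\ref{coercive}). Then $w$ is constant and $u=0$.
\end{proof}

\begin{proposition}\label{key}
If $h$ is admissible and satisfies (\ref{lower}), then $\int_\Sigma h\le\int_\Sigma H_0$. Equality holds only if $h=H_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{iso} there is $u\in W_0^{3/2}$ with $Ku=-a_{Z\varphi}$. Then $\zeta=Z(\varphi+\nabla u\cdot\varphi)$ satisfies $a_\zeta=0$. Put $\xi=\nabla u\cdot\varphi+\zeta$. Since $a_\xi=0$, formula (\ref{q1}) gives $q(\varphi,\xi)=0$. Lemma \ref{minmax} and Proposition \ref{negative} now yield
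$$0\le q(\varphi+\xi)=q(\varphi)+q(\xi)\le\frac12\int_\Sigma(H_0-h)-\delta\int_\Sigma|\xi|^2 .$$
This proves the inequality. If equality holds, then $\xi=0$, and by (\ref{orth}) the spinor $\varphi$ is $q$-orthogonal to $\cN$. By (\ref{q1}) and (\ref{neumann}), $H_0-h$ is then constant, hence zero.
\end{proof}

\section{An extremal problem for the first eigenvalue}\label{s6}

This section uses no reference. We assume that $R>0$, so that $D$ is invertible, and we put
$$\hm=\sqrt{\frac n{n-1}R}.$$
The first variation argument below is the usual one for extremal eigenvalues; see \cite{Am,KMP} for the Dirac operator. The idea of combining an extremal problem with the maximum principle also appears, for Riesz transforms, in \cite{ENV}.

\begin{proposition}\label{extremal}
Let $0<\varepsilon<\min\hm$ and $L>\max\hm$. Suppose that the set $\mathcal A$ of admissible functions with $\varepsilon\le h\le L$ is not empty. Then $\int_\Sigma h$ attains its maximum on $\mathcal A$, and every maximizer satisfies $h\ge\hm$ almost everywhere.
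\end{proposition}

\begin{proof}
The operator $T_h=h^{1/2}D^{-1}h^{1/2}$ is compact and selfadjoint on $L^2$, and its largest eigenvalue is $1/\lambda_1(h)$. So $h$ is admissible if and only if
$$\int_\Sigma\langle D^{-1}(h\psi),h\psi\rangle\le2\int_\Sigma h|\psi|^2\qquad\text{for all }\psi\in L^2 .$$
Since $D^{-1}$ is compact, this condition is preserved by weak-$*$ limits in $L^\infty$. Hence a maximizer $h$ exists. If $\lambda_1(h)>\frac12$, then $h+s(L-h)\in\mathcal A$ for small $s>0$, so $h=L$ and we are done. Assume then that $\lambda_1(h)=\frac12$, and let $E$ be the finite-dimensional space of solutions of $D\psi=\frac12h\psi$.

{\em The first variation.} Let $\mathcal R$ be the convex hull of the functions $|\psi|^2$ with $\psi\in E$ and $\int_\Sigma h|\psi|^2=1$. Given a measurable $g$ with $\varepsilon\le g\le L$, put $h_s=h+s(g-h)$ and $v=(g-h)/h$. The family $T_{h_s}$ is analytic in $s$, with derivative $\frac12(vT_h+T_hv)$ at $s=0$. Its largest eigenvalue therefore has right derivative
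$$2\max_{\rho\in\mathcal R}\int_\Sigma(g-h)\rho$$
at $s=0$. If this number is negative, then $h_s\in\mathcal A$ for small $s>0$, and so $\int_\Sigma(g-h)\le0$. In all cases,
$$\max_{\sigma\in\mathcal R'}\int_\Sigma(g-h)\sigma\ge0,$$
where $\mathcal R'$ is the convex hull of $\mathcal R$ and the constant function $-1$. This set is compact and finite-dimensional. By the minimax theorem, a single $\sigma\in\mathcal R'$ works for all $g$. Write $\sigma=\rho-\alpha$, where $\rho=\sum_j|\psi_j|^2$ is a finite sum with $\psi_j\in E$, the constant $\alpha$ is non-negative, and $\rho$ and $\alpha$ are not both zero. As $g$ is arbitrary,
\begin{equation}\label{bang}
h=\varepsilon\ \text{ a.e. on }\{\rho>\alpha\},\qquad h=L\ \text{ a.e. on }\{\rho<\alpha\}.
\end{equation}

{\em The maximum principle.} By elliptic regularity, each $\psi\in E$ has first derivatives in $L^p$ for all $p<\infty$. For a smooth real function $f$ we have
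$$\int_\Sigma\langle D\psi,D(f\psi)\rangle=\int_\Sigma\Big(\langle\nabla\psi,\nabla(f\psi)\rangle+\frac R4f|\psi|^2\Big).$$
The left-hand side equals $\frac14\int_\Sigma fh^2|\psi|^2$, because $\langle\psi,\nabla f\cdot\psi\rangle=0$. Thus, in the sense of distributions,
$$\tfrac12\Delta|\psi|^2=|\nabla\psi|^2+\tfrac14(R-h^2)|\psi|^2 .$$
In particular, $\rho$ has second derivatives in $L^p$ for all $p<\infty$. Since $|\nabla\psi|^2\ge\frac1n|D\psi|^2=\frac1{4n}h^2|\psi|^2$, we get
\begin{equation}\label{bochner}
\Delta\rho\ge\frac{n-1}{2n}(\hm^2-h^2)\rho\qquad\text{a.e.}
\end{equation}
By (\ref{bang}) and (\ref{bochner}), $\Delta\rho>0$ a.e.\ on $\{\rho>\alpha\}$. On the other hand,
$$\int_\Sigma(\rho-\alpha)_+\Delta\rho=-\int_\Sigma|\nabla(\rho-\alpha)_+|^2\le0 .$$
So $\rho\le\alpha$ everywhere, and in particular $\alpha>0$. On the set $\{\rho=\alpha\}$ we have $\Delta\rho=0$ a.e., so (\ref{bochner}) gives $h\ge\hm$ there. On the rest of $\Sigma$ we have $h=L>\hm$.
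\end{proof}

\section{Unique continuation from a mean convex boundary}

To treat the equality case we need two known facts. Einstein metrics are real analytic in the interior \cite{DK}. Two Ricci-flat metrics which are smooth up to a boundary, and induce on it the same metric and the same shape operator, are isometric near the boundary by a map fixing it pointwise (\cite[Theorem 3.1]{AH}; see also \cite{Bi}). Mean convexity turns this local isometry into a global one, by an argument of Frankel type.

\begin{proposition}\label{global}
Let $M$ and $M_0$ be Ricci-flat fill-ins of a connected $\Sigma$, with the same shape operator and $H>0$. Then the identity of $\Sigma$ extends to an isometry from $M$ onto $M_0$.
\end{proposition}

\begin{proof}
By the result just quoted, collars of $\Sigma$ in $M$ and $M_0$ are isometric. Consider the space of germs of local isometries from the interior of $M$ to the interior of $M_0$. Let $G$ be the connected component containing the germs of the collar isometry. It is a Riemannian manifold, and the source and target maps $p:G\to M$ and $p_0:G\to M_0$ are local isometries. They extend continuously to the metric completion $\overline G$, which contains $\Sigma$ together with a collar neighbourhood.

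By analyticity, a germ $F$ at $x$ extends as $\exp_{F(x)}\circ\,dF\circ\exp_x^{-1}$ to any ball whose radius is less than the injectivity radii of the two interiors at $x$ and $F(x)$. Hence every point of $\overline G\setminus G$ is mapped to the boundary by $p$ or by $p_0$.

We claim that the closed set $Y=\overline G\setminus(G\cup\Sigma)$ is empty. Otherwise, put $t=\dist(\cdot,\Sigma)$ and $\ell=\dist(\Sigma,Y)>0$. For $r<\ell$ the set $\{t\le r\}$ is compact, and its points are joined to $\Sigma$ by minimizing normal geodesics. Take points with $t<\ell$ whose distance to $Y$ tends to zero, and pass to a limit of the corresponding geodesics. We obtain a minimizing normal geodesic $\sigma:[0,\ell)\to G\cup\Sigma$ which converges to a point of $Y$. By symmetry we may assume that $p$ maps this point to $\partial M$.

Put $d=\dist(p(\cdot),\partial M)$ and fix $s<\ell$ close to $\ell$. For $z$ near $\sigma(s)$ we have $d(z)<t(z)$. So the lift at $z$ of a shortest path from $p(z)$ to $\partial M$ reaches $Y$ within length $d(z)$. Hence $t+d\ge\ell$ near $\sigma(s)$, with equality at $\sigma(s)$. The geodesic $\sigma$ has no focal point before time $\ell$. So the parameter of the neighbouring normal geodesics is a smooth function $\tau\ge t$ near $\sigma(s)$, with $\tau(\sigma(s))=s$. The function $d$ is also smooth there. Since the metric is Ricci-flat and $H>0$, the Riccati equation shows that $\tau$ and $d$ both have negative Laplacian. This is impossible, because $\tau+d$ has a local minimum at $\sigma(s)$.

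Thus $\overline G=G\cup\Sigma$ is a complete manifold with boundary $\Sigma$, and $p$ and $p_0$ are Riemannian coverings. Both are injective on the boundary, so both are isometries.
\end{proof}

\section{The Shi-Tam inequality and rigidity}

\begin{proof}[Proof of Theorem \ref{spectral}]
The function $H_0$ is admissible by Theorem \ref{HM}. Let $h_1$ be admissible, and choose $\varepsilon$ and $L$ as in Proposition \ref{extremal} with $\varepsilon\le h_1\le L$. A maximizer $h$ satisfies $h\ge\hm$, hence also (\ref{lower}) by (\ref{cond}). Proposition \ref{key} gives
$$\int_\Sigma h_1\le\int_\Sigma h\le\int_\Sigma H_0 .$$
If the two ends are equal, then $h_1$ is itself a maximizer. So it satisfies (\ref{lower}), and $h_1=H_0$ by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
If $|A_0|\le\frac45H_0$, then $R\ge\frac9{25}H_0^2$ and
$$2\kappa_0-H_0\le\tfrac35H_0\le\sqrt R<\hm,$$
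so (\ref{cond}) holds.

By Theorem \ref{HM}, the mean curvature $H$ of $M$ is admissible. Inequality (\ref{ST}) follows from Theorem \ref{spectral} in the case of Theorem \ref{main}, and from Proposition \ref{key} in the case of Theorem \ref{local}. In both cases equality forces $H=H_0$.

Suppose that $H=H_0$. Then $D\varphi=\frac12H\varphi$, so by Theorem \ref{HM} the spinor $\varphi|_\Sigma$ extends to a parallel spinor field on $M$. Hence $M$ is Ricci-flat and $\nabla_X\varphi=-\frac12AX\cdot\varphi$. Comparing with (\ref{killing}), we find $A=A_0$, and Proposition \ref{global} provides the isometry. The converse is clear.
\end{proof}

Applying Theorem \ref{main} in both directions, we see that no extrinsic datum is needed to recover the interior.

\begin{corollary}\label{CV}
A closed Riemannian spin manifold has, up to isometries fixing the boundary, at most one fill-in with a non-zero parallel spinor field, $H>0$ and $|A|\le\frac45H$. The same is true with (\ref{cond}) in place of the last condition.
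\end{corollary}

\begin{remark}\label{examples}
In a manifold with a parallel spinor field, consider the tube of radius $r$ around a closed connected submanifold of codimension $k\ge3$. As $r\to0$, the quotient $|A_0|/H_0$ tends to $(k-1)^{-1/2}<\frac45$. So Theorem \ref{main} applies to all thin tubes of this kind, which in general are not convex.

For an example without exterior, take the hyperk\"ahler Taub-NUT metric of negative mass. It is given by the Gibbons-Hawking potential $\frac1{2r}-1$ on $\{r<\frac12\}$. Its curvature blows up at finite distance as $r\to\frac12$. By analyticity, no ball $\{r\le r_0\}$ lies in a complete Ricci-flat manifold. The principal curvatures of the boundary of this ball are proportional to $1$, $1-4r_0$, $1-4r_0$. Thus $R>0$ for $r_0<\frac14$, and (\ref{cond}) holds for $r_0<\frac12\sqrt6-1\approx0.2247$.
\end{remark}

When the reference can be enlarged, Condition (\ref{cond}) is only needed on the larger boundary. The passage from one boundary to the other is the method of Bartnik \cite{Bk} and Shi and Tam \cite{ST}, as used in \cite{EMW}. Only a compact collar is involved.

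\begin{corollary}\label{foliation}
Let $M_0\subset M_1$ be references of the same dimension, and assume that $M_1$ satisfies (\ref{cond}). Suppose that the region between $\partial M_0$ and $\partial M_1$ is a product $\Sigma\times[0,1]$ whose leaves have positive mean curvature and positive scalar curvature. Then the conclusions of Theorem \ref{main} hold for $M_0$.
\end{corollary}

\begin{proof}
Write the metric of the region as $\phi^2dt^2+g_t$, and let $A_t$, $H_t$ and $R_t$ refer to its leaves $\Sigma_t$. For a positive function $v$, the leaves have mean curvature $k=\phi H_t/v$ in the metric $v^2dt^2+g_t$. This metric is scalar-flat if and only if
$$\phi H_t\,\partial_tv=v^2\Delta_{g_t}v-\tfrac12R_tv^3+\Big(\partial_t(\phi H_t)+\tfrac12\phi^2(H_t^2+|A_t|^2)\Big)v .$$
Since $R_t>0$, the maximum principle bounds $v$ above and away from zero. So, by standard parabolic theory, each smooth positive initial value gives a solution on $[0,1]$, depending continuously on that value. The function $\phi$ is one solution. Using $R_t=H_t^2-|A_t|^2$, we compute
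\begin{equation}\label{mono}
\frac d{dt}\int_{\Sigma_t}(k-H_t)=\int_{\Sigma_t}R_t\,\frac{(v-\phi)^2}{2v}\ge0 .
\end{equation}

Let $M$ be a fill-in of $\partial M_0$ as in Theorem \ref{main}. Start with $k=(1-\delta)H$ at $t=0$, where $0<\delta<1$, and attach the resulting collar to $M$. The mean curvature drops strictly across the junction. By \cite[Theorem 5]{BMN}, the glued metric is then a $C^0$-limit of smooth metrics which are unchanged near $\Sigma_1$ and have scalar curvature at least $-\epsilon$, with $\epsilon\to0$. For each of them, solve
$$-\tfrac{4n}{n-1}\Delta w=\epsilon w,\qquad w|_{\Sigma_1}=1,$$
and multiply the metric by $w^{4/(n-1)}$. For small $\epsilon$ the solution exists, satisfies $w\ge1$, and tends to $1$ smoothly near $\Sigma_1$. We obtain fill-ins of $\partial M_1$ with non-negative scalar curvature whose mean curvatures converge to $k|_{\Sigma_1}$. Theorem \ref{main} gives $\int_{\Sigma_1}(k-H_1)\le0$.

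Letting $\delta\to0$, the same holds for the solution with $k=H$ at $t=0$. Now (\ref{mono}) gives (\ref{ST}). If equality holds, then $v=\phi$ by (\ref{mono}). So $H=H_0$, and we conclude as in the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The outer parallel hypersurfaces of a strictly convex Euclidean hypersurface become nearly umbilical, and so they eventually satisfy (\ref{cond}). The same is true along the expanding flow used in \cite{EMW} for star-shaped hypersurfaces with $H_0>0$ and $R>0$. Corollary \ref{foliation} therefore recovers those two theorems for spin fill-ins with connected boundary.

For a general reference, the restriction (\ref{cond}) arises at one point only: the lower bound $\hm$ of Proposition \ref{extremal} has to exceed the threshold $2\kappa_0-H_0$ of Proposition \ref{key}. Whether $R>0$ alone implies (\ref{ST}) remains open.
\end{remark}

\end{document}
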